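\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\title{\Large Algebraic values of transcendental functions:\\
a direct proof of Surroca's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\C{\mathbf{C}}
\newcommand\Qbar{\overline{\mathbf{Q}}}
\newcommand\A{\mathcal{A}}
\newcommand\card{\mathrm{card}}

\begin{document}

\maketitle

\begin{quote}
\textbf{Abstract.}
{\small We give a short and self-contained proof, without extrapolation, of
Surroca's bound for the number of points at which algebraically independent
analytic functions take algebraic values of bounded degree and height.}
\end{quote}

\begin{quote}
\textbf{R\'esum\'e.}
{\small Nous donnons une preuve courte et compl\`ete, sans extrapolation, de la
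majoration de Surroca relative aux valeurs alg\'ebriques de fonctions
analytiques alg\'ebriquement ind\'ependantes.}
\end{quote}


\section{Introduction.}

A transcendental function may have very few algebraic points on its graph, or
very many. The graph of $e^z$ has only one, by the Hermite--Lindemann theorem,
while St\"ackel \cite{stackel} constructed transcendental entire functions that
map $\Qbar$ into itself. To obtain a statement valid for every function, one
counts these points according to their degree and their logarithmic height $h$.

Throughout, $R>r>0$ are fixed real numbers, and
$$c_0=\log\frac{R^2+r^2}{2rR},\qquad \lambda=\log\frac Rr,
\qquad\text{so that}\quad 0<c_0<\lambda .$$
Let $\A$ be the ring of functions that are continuous for $|z|\le R$ and analytic
for $|z|<R$. For $f\in\A$, write $\Sigma_{D,N}(f,r)$ for the set of $w$ with
$|w|\le r$ such that $w$ and $f(w)$ are algebraic, have height at most $N$, and
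together generate a field of degree at most $D$.

\begin{thm}[The case of one function]\label{one}
Let $f\in\A$ be transcendental over $\C(z)$, and let $\delta>72/(c_0\lambda)$.
The inequality
$$\card(\Sigma_{D,N}(f,r))<\delta D^3N^2$$
holds for arbitrarily large $N$ when $D\ge1$ is fixed, and for arbitrarily large
$D$ when $N>0$ is fixed.
\end{thm}

With the larger constant $72/c_0^2$, this is due to A.~Surroca
\cite[th\'eor\`eme 1.3]{surroca}; see also the announcement \cite{cras} and the
survey \cite{w-survey}. She also showed that the bound need not hold for all
large $N$. Her main result \cite[th\'eor\`eme 3.1]{surroca} concerns $t\ge2$
algebraically independent functions. We prove it in full, again with a smaller
constant, as Theorem \ref{main} below.

\medskip

The proof in \cite{surroca} assumes that the bound fails from some point on. It
selects subsets of prescribed size, and applies the Siegel lemma of F.~Gramain,
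M.~Mignotte and M.~Waldschmidt \cite{gmw}, for equations over several number
fields, to obtain a function vanishing on the first subset. An induction then
carries the vanishing from each subset to the next. This is done once for the
height and once for the degree. C.~Gasbarri \cite{gasbarri} proved a related
theorem for Riemann surfaces in projective varieties, over a fixed number field
and with any larger exponent. He too uses a Siegel lemma and argues by
contradiction.

Here the choices are made in the opposite order. We first take a nonzero
function $F=P(f_1,\dots,f_t)$ that is very small on the disc $|z|\le r$. This
needs only the box principle, and involves no algebraic point. We then
\emph{read off the pair $(D,N)$ from the actual size of $F$}: it is the last pair
for which Liouville's inequality forces $F$ to vanish on $\Sigma_{D,N}$. Because
it is the last one, we also have a lower bound for the size of $F$, and hence an
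upper bound for its number of zeros. No Siegel lemma over number fields and no
induction are needed, and one argument covers both the height and the degree.

\medskip

The three lemmas we use are classical, and we prove all of them. Making an
auxiliary function small through its Taylor coefficients is an idea of
M.~Waldschmidt \cite{w-inv,w-aux}, and A.~J.~Wilkie \cite{wilkie} and P.~Habegger
\cite{habegger} used constructions of this kind to count points. Our form of it,
Lemma \ref{box}, is the usual entropy bound for bounded analytic functions (see
\cite{kt}). Bounding a number of algebraic points through the ratio of two
maximum moduli is also familiar \cite{coman-poletsky,gasbarri}. Lemmas
\ref{liouville} and \ref{schwarz} are those used in \cite{surroca}, and our
parameters $T$ and $L$ have the same size as there, up to constant factors in $T$
and $\log L$. What this note adds is the choice of $(D,N)$ after $F$, and the
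resulting proof.

\medskip

Section \ref{notations} fixes the notation. In Section \ref{section-main} we
state Theorem \ref{main}, check that it contains Surroca's theorem and Theorem
\ref{one}, and prove it.


\section{Notations.}\label{notations}

Algebraic numbers are regarded as complex numbers. At a place $v$ of a number
field $K$, we let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of
$\Q$, and we write $d_v$ for the local degree. With these conventions,
$\prod_v|\alpha|_v^{d_v}=1$ for $\alpha\in K^\times$ (the product formula), and
the height of $\alpha\in K$ is
$$h(\alpha)=\frac1{[K:\Q]}\sum_v d_v\log\max\{1,|\alpha|_v\}.$$

The \emph{length} of a polynomial with coefficients $p_j$ is $\sum_j|p_j|$. For
$F\in\A$ and $0<\rho\le R$, the maximum of $|F(z)|$ on $|z|\le\rho$ is written
$|F|_\rho$. By the identity theorem, $|F|_r>0$ whenever $F\ne0$.


\section{The main theorem.}\label{section-main}

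Let $t\ge2$ and $f_1,\dots,f_t\in\A$. For an integer $D\ge1$ and a real number
$N\ge0$, let $\Sigma_{D,N}=\Sigma_{D,N}(f_1,\dots,f_t,r)$ be the set of $w\in\C$
with $|w|\le r$ at which all the $f_i(w)$ are algebraic and
$$\max_i h(f_i(w))\le N,\qquad [\Q(f_1(w),\dots,f_t(w)):\Q]\le D.$$
Put
$$\gamma_t^*=\frac{2t}{c_0}\left(\frac{9t}{\lambda}\right)^{\frac1{t-1}}.$$

\begin{thm}[The case of several functions]\label{main}
Let $f_1,\dots,f_t\in\A$ be algebraically independent over $\Q$, and let
$\gamma>\gamma_t^*$. Then the inequality
\begin{equation}\label{bound}
\card(\Sigma_{D,N})<\gamma\,D^{\frac{t+1}{t-1}}N^{\frac t{t-1}}
\end{equation}
holds

i) for infinitely many integers $N\ge1$, when the integer $D\ge1$ is fixed;

ii) for infinitely many integers $D\ge1$, when the real number $N>0$ is fixed.
\end{thm}

\begin{remark}
Th\'eor\`eme 3.1 of \cite{surroca} assumes that $\gamma$ exceeds
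$\gamma_t=\max_{2\le\tau\le t}\bigl(2(3\tau/c_0)^\tau\bigr)^{1/(\tau-1)}$. It
follows from Theorem \ref{main}, because $\lambda>c_0$ and $(3/2)^t\ge9/4$ give
$$(\gamma_t^*)^{t-1}<\frac92\left(\frac{2t}{c_0}\right)^t
\le2\left(\frac{3t}{c_0}\right)^t\le\gamma_t^{\,t-1}.$$
Theorem \ref{one} is the case $t=2$, $f_1(z)=z$, $f_2=f$.
\end{remark}

The rest of this section proves Theorem \ref{main}.


\subsection{Choice of the parameters.}

For $k\ge1$, put $(D_k,N_k)=(D,k)$ in case i) and $(D_k,N_k)=(k,N)$ in case ii),
and let $x_k=D_kN_k$. The two cases will not be distinguished again. We only use
that the sequences $(D_k)$ and $(N_k)$ are positive and nondecreasing, that
$x_k\to\infty$, and that $x_{k+1}/x_k\to1$.

Given a sufficiently large integer $n$, we shall find $k\ge n$ such that
$(D_k,N_k)$ satisfies (\ref{bound}). Set
$$T=\left\lceil\left(\frac{9tD_n^2N_n}{\lambda}\right)^{\frac1{t-1}}\right\rceil,
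\qquad L=e^{tTN_n},\qquad M=\prod_{i=1}^t\max\{1,|f_i|_R\}.$$
Note that $T\to\infty$ as $n\to\infty$, since $D_n^2N_n\ge x_n$.


\subsection{The auxiliary function.}

\begin{lemma}\label{box}
There is a constant $C$, depending only on $r/R$, with the following property.
Let $B,U>0$. Among more than $e^{2U^2/\lambda}$ functions $G\in\A$ with
$|G|_R\le B$, there are two, $G_1$ and $G_2$, such that
$|G_1-G_2|_r\le CBe^{-U}$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{box}.}

After rescaling, $R=1$ and $r=e^{-\lambda}$. Put $m=\lfloor U/\lambda\rfloor$ and
$q=\lfloor e^U\rfloor$, so that $r^m\le e^{-U}/r$ and $q\ge e^U/2$. By Cauchy's
inequalities, the Taylor coefficients at $0$ of our functions lie in the square
of side $2B$ centred at $0$. Cut it into $q^2$ equal squares, each of diameter
$2\sqrt2B/q\le6Be^{-U}$. There are more than $q^{2m}$ functions, so for two of
them the coefficients of $z^j$ lie in the same small square for each
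$j=0,\dots,m-1$. These two satisfy
$$|G_1-G_2|_r\le\sum_{j<m}6Be^{-U}r^j+\sum_{j\ge m}2Br^j
\le\frac{6+2/r}{1-r}\,Be^{-U}.\eqno\Box$$

\bigskip

Consider the polynomials $Q\in\Z[X_1,\dots,X_t]$ of degree less than $T$ in each
variable, with coefficients in $[0,L/T^t]$. The functions $Q(f_1,\dots,f_t)$ are
pairwise distinct, by algebraic independence, and are bounded by $B=LM^T$ on
$|z|\le R$. Since $L\ge e^{tTN_1}$ and $T\to\infty$, we have $T^t\le L^{0.02}$
for large $n$. The number of these functions therefore exceeds
$$(L/T^t)^{T^t}\ge\exp(0.98\,T^t\log L).$$
With $U=2.1\,tTx_n$, the choice of $T$ gives
$$\frac{2U^2}\lambda=0.98\cdot\frac{9tD_n^2N_n}{\lambda}\cdot T\log L
\le0.98\,T^t\log L,$$
so Lemma \ref{box} applies. Let $F=P(f_1,\dots,f_t)\ne0$ be the difference of the
two functions it provides. The $T^t$ coefficients of $P$ are integers of absolute
value at most $L/T^t$, so $P$ has length at most $L$. Finally,
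$CM^T<e^{0.1\,tTx_n}$ for large $n$, because $x_n\to\infty$. Hence
\begin{equation}\label{small}
|F|_R\le LM^T\qquad\text{and}\qquad 0<|F|_r<Le^{-2tTx_n}.
\end{equation}


\subsection{The inequalities of Liouville and Schwarz.}

The first of the next two lemmas will produce zeros of $F$, and the second will
count them.

\begin{lemma}\label{liouville}
If $k\ge1$, $w\in\Sigma_{D_k,N_k}$ and $F(w)\ne0$, then
$|F(w)|\ge L^{1-D_k}e^{-tTx_k}$.
\end{lemma}

\begin{lemma}\label{schwarz}
If $F$ vanishes at $s$ distinct points of the disc $|z|\le r$, then
$|F|_r\le e^{-c_0s}|F|_R$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{liouville}.}

The number $F(w)$ lies in $K=\Q(f_1(w),\dots,f_t(w))$, a field of degree
$d\le D_k$. At a finite place $v$ of $K$ we have
$|F(w)|_v\le\prod_i\max\{1,|f_i(w)|_v\}^T$. At an infinite place the same bound
holds with an extra factor $L$. In the product formula for $F(w)$, the infinite
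places contribute $d$ factors $|\sigma(F(w))|$, one for each embedding
$\sigma:K\to\C$. Keep the factor $|F(w)|$ given by the inclusion, and bound all
the other factors. As $L\ge1$, this gives
$$1\le|F(w)|\,L^{d-1}\exp\Bigl(Td\sum_{i=1}^th(f_i(w))\Bigr)
\le|F(w)|\,L^{D_k-1}e^{tTx_k}.\eqno\Box$$

\bigskip

\noindent\textbf{Proof of Lemma \ref{schwarz}.}

After rescaling, $R=1$. For $|w|\le r$, the function
$\varphi_w(z)=(z-w)/(1-\overline wz)$ has modulus $1$ on $|z|=1$. For $|z|\le r$
it satisfies
$$|\varphi_w(z)|^2=1-\frac{(1-|z|^2)(1-|w|^2)}{|1-\overline wz|^2}
\le1-\left(\frac{1-r^2}{1+r^2}\right)^2=e^{-2c_0}.$$
If $w_1,\dots,w_s$ are the given zeros, then
$F=\varphi_{w_1}\cdots\varphi_{w_s}G$ with $G\in\A$. By the maximum principle,
$|F|_r\le e^{-c_0s}|G|_R=e^{-c_0s}|F|_R$. \hfill$\Box$


\subsection{Conclusion.}

By (\ref{small}), and since $x_k\to\infty$, there is an integer $k\ge n$ such that
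\begin{equation}\label{choice}
Le^{-2tTx_{k+1}}\le|F|_r<Le^{-2tTx_k}.
\end{equation}

As $N_n\le N_k$, we have $L^{D_k}\le e^{tTx_k}$. The right-hand inequality in
(\ref{choice}) therefore gives $|F|_r<L^{1-D_k}e^{-tTx_k}$. By Lemma
\ref{liouville}, $F$ vanishes at every point of $\Sigma_{D_k,N_k}$.

By Lemma \ref{schwarz} this set is finite, and (\ref{small}) and the left-hand
inequality in (\ref{choice}) give
$$c_0\,\card(\Sigma_{D_k,N_k})\le\log\frac{|F|_R}{|F|_r}
\le T\,(2tx_{k+1}+\log M).$$
Now let $n\to\infty$. Since $k\ge n$, we have
$$T\le(1+o(1))\left(\frac{9tD_k^2N_k}\lambda\right)^{\frac1{t-1}}
\qquad\text{and}\qquad 2tx_{k+1}+\log M=(1+o(1))\,2tD_kN_k,$$
and therefore
$$\card(\Sigma_{D_k,N_k})\le(\gamma_t^*+o(1))\,
D_k^{\frac{t+1}{t-1}}N_k^{\frac t{t-1}}.$$
As $\gamma>\gamma_t^*$, the pair $(D_k,N_k)$ satisfies (\ref{bound}) once $n$ is
large enough. Thus (\ref{bound}) holds for arbitrarily large $k$, which proves
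both i) and ii). \hfill$\Box$


\end{document}
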